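\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\CO{\mathcal{O}} \def\CF{\mathcal{F}} \def\CG{\mathcal{G}}
\def\CT{\mathcal{T}} \def\CV{\mathcal{V}}
\def\End{\mathrm{End}} \def\Hom{\mathrm{Hom}} \def\Ind{\mathrm{Ind}}
\def\Br{\mathrm{Br}} \def\Tr{\mathrm{Tr}} \def\cone{\mathrm{cone}}
\def\Ext{\widehat{\mathrm{Ext}}{}^*} \def\ten{\otimes}

\title{On stable equivalences with arbitrary source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an indecomposable bimodule between two blocks which gives rise to
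Morita equivalences between the centralisers of the nontrivial elementary
abelian subgroups of a common defect group. We show that it induces a stable
equivalence of Morita type if and only if the two blocks have the same fusion
of elements of order $p$. Nothing is assumed about its vertex, its source, or
the residue field. This extends a theorem of Linckelmann, which requires a
fusion-stable endopermutation source, equal fusion systems, and local
equivalences for all nontrivial subgroups. We prove the same result for
complexes, and we show that in general no elementary abelian subgroup can be
left out of the hypothesis.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\CO$ whose residue
field $k$ has characteristic $p$. The case $\CO=k$ is included, and $k$ need
not be a splitting field. Modules are finitely generated and $\CO$-free, and
$\bar M$ stands for $k\ten_\CO M$. A bimodule $M$ between block algebras $A$
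and $B$ induces a \emph{stable equivalence of Morita type} \cite{Broue} if it
is projective on both sides and if $M\ten_BM^*$ and $M^*\ten_AM$ are isomorphic
to $A$ and $B$ up to projective summands. Linckelmann
\cite[Theorems 1.1, 1.2]{LinEndo} proved a local criterion for this. He
considers blocks with the same defect group $P$ and the same fusion system, and
a bimodule with vertex $\Delta P$ and a fusion-stable endopermutation source.
Such a bimodule induces a stable equivalence if its slashed modules at all
nontrivial subgroups of $P$ induce Morita equivalences. The next theorem
removes the conditions on vertex and source, and determines how much fusion
the blocks have to share. Notation is explained in Section 2.

\begin{Theorem}\label{modules}
Let $b$, $c$ be blocks of finite group algebras $\CO G$, $\CO H$ with a common
defect group $P\neq1$. Choose maximal Brauer pairs $(P,e_P)$, $(P,f_P)$ for
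$b$, $c$, with subpairs $(Q,e_Q)$, $(Q,f_Q)$ and fusion systems $\CF$, $\CG$.
Let $M$ be any indecomposable $\CO Gb$-$\CO Hc$-bimodule. Suppose that for
every nontrivial elementary abelian subgroup $Q$ of $P$ there is a bimodule
$M_Q$ inducing a Morita equivalence between $kC_G(Q)e_Q$ and $kC_H(Q)f_Q$ such
that
$$\End_k(M_Q)\cong(\End_k(e_Q\bar Mf_Q))(\Delta Q)$$
as interior $C_G(Q)\times C_H(Q)$-algebras. The following are equivalent.

\smallskip\noindent(i) $M$ induces a stable equivalence of Morita type.

\smallskip\noindent(ii) $\Hom_\CF(Q,P)=\Hom_\CG(Q,P)$ for all $Q\leq P$ of
order $p$.

\smallskip\noindent(iii) $\Hom_\CF(Q,P)=\Hom_\CG(Q,P)$ for all elementary
abelian $Q\leq P$.
\end{Theorem}

This contains Linckelmann's theorem. In his situation the summands of
$\hat e_QM\hat f_Q$ with vertex $\Delta Q$ (hats denoting lifts to $\CO$) are
endopermutation modules, so the Brauer quotient above is the same whether it is
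formed over $\CO$ or over $k$. The trivial source case goes back to Brou\'e
\cite[6.3]{Broue}, Rouquier \cite[Theorem 5.6]{Rouquier} and Linckelmann
\cite[Theorem 3.1]{LinSpl}. Slashed modules for blocks were developed by Biland
\cite{Biland}. In the other direction, Puig \cite[7.7.4]{Puig} and Huang
\cite{Huang1} obtain local Morita equivalences from a stable equivalence with
endopermutation source. For algebraically closed $k$, a stable equivalence has
an endopermutation source exactly when its vertex is a twisted diagonal group
(Puig \cite[7.4]{Puig}; see also \cite{Huang2}). Thus, for a bimodule with
vertex $\Delta P$ satisfying the local hypothesis and (ii), the endopermutation
property is a consequence and need not be assumed. Theorem \ref{modules} also
applies to bimodules whose sources are not endopermutation modules; see
Remark \ref{examples}.

The proof works for complexes. Let $X$ be a bounded complex of
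$A$-$B$-bimodules which are projective on both sides, and consider the
structural maps $A\to\End_{B^{\mathrm{op}}}(X)$ and
$B\to\End_A(X)^{\mathrm{op}}$. We say that $X$ \emph{induces a stable
equivalence} if their cones are perfect complexes of bimodules, and that $X$ is
a \emph{Rickard complex} if their cones are contractible. For a single bimodule
these notions reduce to stable equivalences of Morita type and to Morita
equivalences.

\begin{Theorem}\label{complexes}
Let $b$, $c$, $P$ and the Brauer pairs be as in Theorem \ref{modules}, and let
$i$, $j$ be source idempotents belonging to $(P,e_P)$, $(P,f_P)$. Let $X$ be a
bounded complex of $\CO Gb$-$\CO Hc$-bimodules which are projective on both
sides. Assume that $X$ is indecomposable in the stable category of bimodules,
or that each term of $X$ is a direct summand of
$$\CO Gi\ten_{\CO P}\Ind_{\Delta P}^{P\times P}(V)\ten_{\CO P}j\CO H$$
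for some $\CO P$-module $V$. Suppose that for every nontrivial elementary
abelian $Q\leq P$ the complex $e_Q\bar Xf_Q$ has a slash at $\Delta Q$ which is
a Rickard complex for $kC_G(Q)e_Q$ and $kC_H(Q)f_Q$. Then $X$ induces a stable
equivalence if and only if the equivalent conditions (ii), (iii) of Theorem
\ref{modules} hold.
\end{Theorem}

If the terms are $p$-permutation bimodules, then the slash is the Brauer
quotient, and we recover, in the stable category, the passage from local to
global equivalences in \cite[Theorem 5.6]{Rouquier}. In that case subgroups of
order $p$ suffice (see also \cite[\S4]{KL}). For arbitrary sources the family
of subgroups in the two theorems cannot be reduced.

\begin{Proposition}\label{sharp}
Let $k$ be infinite, let $P$ be a noncyclic elementary abelian $p$-group of
order greater than $4$, and let $1\neq E\leq P$. There is an indecomposable
$kP$-$kP$-bimodule $M$ with vertex $\Delta P$ such that $M_Q$ exists and is
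isomorphic to $kP$ for every nontrivial subgroup $Q\neq E$, but such that $M$
does not induce a stable equivalence of Morita type.
\end{Proposition}

\begin{Remark}
We prove a more general statement, Theorem \ref{general}, in which the defect
groups are not assumed to be isomorphic. Section 3 shows that the local
hypothesis forces endopermutation behaviour on elementary abelian diagonal
subgroups. Lemma \ref{recognition} there is modelled on Carlson's
characterisation of endotrivial modules \cite{Carlson2}. Section 4 uses
resolutions by permutation modules, in the manner of Bouc \cite{Bouc}, to split
off a diagonal part of $X$ over each such subgroup. Carlson's connectedness
theorem \cite{Carlson1} then shows that the remaining part is zero. The idea of
applying that theorem to a block through its source algebra is taken from
Benson and Linckelmann \cite{BL}.
\end{Remark}

\section{Background material on Brauer quotients and Brauer pairs}

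Our general reference for block theory is \cite{LinBook}. Bimodules for $G$
and $H$ are $G\times H$-modules via $(g,h)m=gmh^{-1}$, and $\Hom_H$ denotes
homomorphisms of right $kH$-modules. For an injective homomorphism $\varphi$
defined on $Q$ we set $\Delta_\varphi Q=\{(x,\varphi(x))\mid x\in Q\}$, and
$\Delta Q$ is the case of an inclusion. Complexes are bounded unless otherwise
stated.

The \emph{stable category} of a group algebra is its bounded derived category
modulo perfect complexes. It is equivalent to the stable module category
\cite{Rickard}, and so has the Krull--Schmidt property. We write $\Ext$ for its
graded morphism spaces. Over $k$, Tate duality shows that $\Ext(N,N')=0$ if and
only if $\Ext(N',N)=0$. A complex is perfect if and only if its reduction to
$k$ is perfect over every elementary abelian $p$-subgroup (Chouinard's
theorem). Over a $p$-group, a complex is perfect if and only if its Tate
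cohomology vanishes.

Let $D$ be a $p$-subgroup of a finite group $\Gamma$ and $Y$ a
$k\Gamma$-module. The Brauer quotient is
$Y(D)=Y^D/\sum_{R<D}\Tr_R^D(Y^R)$, with canonical map $\Br_D$. It is applied
termwise to complexes. By Mackey's formula,
\begin{equation}\label{trace}
\Br_D\circ\Tr_D^\Gamma=\Tr_D^{N_\Gamma(D)}\circ\Br_D,
\end{equation}
and $\Br_{D'}\circ\Tr_D^\Gamma=0$ unless $D'$ is conjugate to a subgroup of
$D$. For $R$ normal in $D$ there is a natural map $Y(D)\to Y(R)(D)$. If $Y$ is
a permutation $kD$-module, then this map is an isomorphism, and so are the
natural maps $\End_k(Y)(D)\to\End_k(Y(D))$ and
$Y(D)\ten Y'(D)\to(Y\ten Y')(D)$ for any $Y'$. The following facts are well
known; for (ii) and (iii) compare \cite{Bouc}.

\begin{Lemma}\label{basic}
Let $Q$ be an abelian $p$-group.

\smallskip\noindent(i) A $kQ$-module $Y$ with $Y(R)=0$ for all $1\neq R\leq Q$
is free.

\smallskip\noindent(ii) A complex $L$ of permutation $kQ$-modules with $L(R)$
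acyclic for all $1\neq R\leq Q$ is perfect.

\smallskip\noindent(iii) A right bounded complex $L$ of permutation
$kQ$-modules with $L^R$ acyclic for all $R\leq Q$ is contractible.

\smallskip\noindent(iv) If $L$ lies in the thick subcategory of the stable
category generated by the modules $k[Q/R]$ with $R<Q$, and $L$ is perfect over
all proper subgroups, then $L$ is perfect.
\end{Lemma}

\begin{proof}
(i) By induction $Y^R=\Tr_1^R(Y)$ for all $R$. A module without free summands
is annihilated by $\Tr_1^Q$, and it has nonzero fixed points unless it is zero.

(ii) Assume that $L\neq0$ has no contractible summand, and take $R$ maximal
such that $k[Q/R]$ is a summand of a term. If $R\neq1$, then $L(R)$ is a
nonzero acyclic complex of free $k[Q/R]$-modules, hence contractible. So some
component $k[Q/R]\to k[Q/R]$ of the differential of $L$ is invertible. This
yields a contractible summand, a contradiction.

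(iii) For $T=\bigoplus_Rk[Q/R]$, the functor $\Hom_{kQ}(T,-)$ identifies
permutation modules with projective $\End_{kQ}(T)$-modules.

(iv) The functor $\Ext(-,L)$ vanishes on the generators, hence on $L$.
\end{proof}

\begin{Definition}
A complex $N$ of $k\Gamma$-modules \emph{has a slash at $D$} if
$\End_k(N)(D)\cong\End_k(L)$ as algebras for some vector space $L$, possibly
zero. The images of $C_\Gamma(D)$, of the projections onto the terms of $N$,
and of the differential then make $L$ a complex of $kC_\Gamma(D)$-modules. It
is unique up to isomorphism, and is called the \emph{slash} of $N$ at $D$.
\end{Definition}

Summands of $N$ as a $kD$-module correspond to corner algebras, and so have a
slash as well. If $L\neq0$, then lifting idempotents shows that the $kD$-module
underlying $N$ has a unique isomorphism class of indecomposable summands $W$
with vertex $D$, and that $\End_k(W)(D)\cong k$. We call $W$ the \emph{type} of
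$N$ at $D$.

Let $(Q,e)$ be a $b$-Brauer pair, with subpairs $(R,e_R)$ for $R\leq Q$. If $R$
is normal in $Q$, then $\Br_Q(e_R)e=e$. We say that an idempotent
$u\in(kG)^Q$, or a lift of it to $(\CO G)^Q$, \emph{belongs to} $(Q,e)$ if
$u_R:=\Br_R(u)$ lies in $kC_G(R)e_R$ for all $R\leq Q$. Every primitive
idempotent $u$ of $(kG)^Q$ with $u_Qe\neq0$ has this property \cite{BP}. By
adding up the idempotents of this kind in a primitive decomposition of $1$, we
get an idempotent $u$ belonging to $(Q,e)$ with $u_Q=e$. We call such an
idempotent \emph{full}. A source idempotent $i$ associated with a maximal pair
$(P,e_P)$ belongs to all subpairs $(Q,e_Q)$ and satisfies $i_Q\neq0$. Moreover,
$\CO Gb$ is a summand of the bimodule $\CO Gi\ten_{\CO P}i\CO G$.

\begin{Lemma}\label{fusion}
Let $\varphi,\varphi':R\to H$ be injective homomorphisms from a $p$-group $R$.
Let $v$, $v'$ be idempotents belonging to Brauer pairs $(\varphi(R),f)$,
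$(\varphi'(R),f')$ of $H$, and let $R$ act on $vkHv'$ by
$x\cdot a=\varphi(x)a\varphi'(x)^{-1}$. If $(vkHv')(R)\neq0$, then there is
$h\in H$ with $\varphi(x)=h\varphi'(x)h^{-1}$ for all $x\in R$ and with
$f=hf'h^{-1}$.
\end{Lemma}

\begin{proof}
The fixed points of $R$ on $H$ are the elements $h$ satisfying the first
condition. They form a coset $C_H(\varphi(R))h$, and $(vkHv')(R)$ is contained
in $f\,kC_H(\varphi(R))\,hf'$. Thus $f\cdot hf'h^{-1}\neq0$.
\end{proof}

If $v_1$, $v_2$ are idempotents fixed by $p$-subgroups $R_1$, $R_2$, then
$v_1kHv_2$ is a permutation $k(R_1\times R_2)$-module. Its point stabilisers
have the form $\Delta_\psi R$, and its Brauer quotients at these groups are
nonzero. We will use Lemma \ref{fusion} to identify these stabilisers.

\begin{Definition}
Let $b$, $c$ be blocks of $\CO G$, $\CO H$. A \emph{link} is a quadruple
$\lambda=(Q,e,\varphi,f)$, where $Q$ is a nontrivial elementary abelian
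$p$-subgroup of $G$, $\varphi:Q\to H$ is an injective homomorphism, $(Q,e)$ is
a $b$-Brauer pair, and $(\varphi(Q),f)$ is a $c$-Brauer pair. We say that
$\lambda$ has order $|Q|$ and lies \emph{over} these two pairs. The group
$G\times H$ acts on links by conjugation. For $1\neq R\leq Q$, passing to
subpairs gives the \emph{restriction} $\lambda_R=(R,e_R,\varphi|_R,f_R)$.

A \emph{system of links} is a nonempty set $\Lambda$ of links which is closed
under conjugation and restriction, and which has a member over every $b$-Brauer
pair and every $c$-Brauer pair whose subgroup is nontrivial elementary abelian.
It is \emph{matched in order $n$} if any two members of order $n$ over the same
$b$-Brauer pair are $H$-conjugate, and any two over the same $c$-Brauer pair
are $G$-conjugate.
\end{Definition}

\begin{Hypothesis}\label{hyp}
$\Lambda$ is a system of links and $X$ is a complex of
$\CO Gb$-$\CO Hc$-bimodules. For each $\lambda=(Q,e,\varphi,f)\in\Lambda$ the
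complex $e\bar Xf$ has a slash $X_\lambda$ at $\Delta_\varphi Q$, and
$X_\lambda$ is a Rickard complex for $kC_G(Q)e$ and $kC_H(\varphi(Q))f$.
\end{Hypothesis}

The hypothesis is inherited by $X^*$, with $G$ and $H$ exchanged. The
\emph{type of $\lambda$} is the type of $e\bar Xf$ at $\Delta_\varphi Q$, viewed
as a $kQ$-module. When a single link is under discussion we identify $Q$ with
$\varphi(Q)$, and we write $H_R=C_H(R)$ for $R\leq Q$. If $u$, $v$ belong to
$(Q,e)$, $(Q,f)$, then $\End_k(u\bar Xv)(\Delta Q)$ is a corner of
$\End_k(X_\lambda)$. Hence every indecomposable $k\Delta Q$-summand of
$u\bar Xv$ with vertex $\Delta Q$ is isomorphic to the type of $\lambda$. Such
a summand exists if $u$ and $v$ are full.

\section{On endopermutation modules arising from local equivalences}

In this section and the next we assume Hypothesis \ref{hyp} with $\CO=k$, and
links are members of $\Lambda$. Recall that a $kQ$-module $W$ is an
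endopermutation module if $\End_k(W)$ is a permutation module.

\begin{Lemma}\label{recognition}
Let $Q\neq1$ be an elementary abelian $p$-group, $W$ an indecomposable
$kQ$-module, and $S=\End_k(W)$. Suppose that $S(Q)\cong k$. Suppose further
that, for every proper subgroup $R$, the restriction of $S$ to $R$ is a
permutation module, $W$ has a slash $W_R$ at $R$, and $\dim S(R)(Q)\leq1$. Then
$W$ is an endopermutation module of dimension prime to $p$.
\end{Lemma}

\begin{proof}
We will use twice the following observation. If an indecomposable $kQ$-module
$N$ has a slash at $R$ which is a nonzero free $k[Q/R]$-module, then $N$ is
relatively $R$-projective. Indeed, by (\ref{trace}) some element of
$\Tr_R^Q(\End_{kR}(N))$ has Brauer image $1$. It is therefore invertible in the
local algebra $\End_{kQ}(N)$, and Higman's criterion applies.

Choose $R$ maximal among the proper subgroups with $S(R)\neq0$; possibly $R=1$.
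For $R<R'<Q$ we have $S(R)(R')\cong S(R')=0$. By Lemma \ref{basic}(i), $S(R)$,
and hence $W_R$, is free over every proper subgroup of $Q/R$. In particular
$\hat H^0(Q/R,S(R))=S(R)(Q)$. Since $W$ has vertex $Q$, the module $W_R$ is not
free over $Q/R$, so this space has dimension exactly $1$. Thus $S(R)$ is the
sum of a free $k[Q/R]$-module and a nonfree module with simple socle. The
dimension of the latter lies strictly between $0$ and $|Q:R|$, and so $|Q:R|$
does not divide $\dim S(R)=(\dim W_R)^2$. But $|Q:R|/p$ divides $\dim W_R$. It
follows that $|Q:R|=p$ and that $p\nmid\dim S(R)$. As
$\dim S\equiv\dim S(R)\pmod p$, the dimension of $W$ is prime to $p$.

Hence $S\cong k\oplus S_0$. The hypotheses give $S_0(Q)=0$ and $S_0(R)(Q)=0$
for all $R<Q$. Let $S_1$ be an indecomposable summand of $S_0$, and now take
$R$ maximal with $S_1(R)\neq0$. Then $R<Q$, and $S_1(R)(R')=0$ for
$R<R'\leq Q$. So $S_1(R)$ is free over $Q/R$. Since $S_1$ is a permutation
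$kR$-module, $S_1(R)$ is its slash at $R$. By the observation $S_1$ is
relatively $R$-projective, and hence is a permutation $kQ$-module.
\end{proof}

\begin{Lemma}\label{inequality}
Let $\lambda_1,\dots,\lambda_n$ be links over $(Q,e)$, no two of them
$H$-conjugate, with types $W_1,\dots,W_n$. Suppose that they have the same
restriction $\mu$ to a subgroup $R$ with $1<R<Q$. Then
$$\sum_{t=1}^n\dim\,\End_k(W_t)(R)(Q)\leq1.$$
\end{Lemma}

\begin{proof}
Identify $R$ with its image in $H$, and let $e_R$, $f_R$ be the blocks in
$\mu$. Write $\lambda_t=(Q,e,\varphi_t,\varepsilon_t)$,
$D_t=\Delta_{\varphi_t}Q$ and $C_t=C_H(\varphi_t(Q))$. After conjugating by
elements of $H_R$, we may assume that any two of the groups $D_t$ are either
equal or not conjugate in $Q\times H_R$. If $s\neq t$ and $D_s=D_t$, then
$\varepsilon_s\neq\varepsilon_t$.

Let $E=\End_k(eX_\mu)$, a complex of $k(Q\times H_R)$-modules. As $X_\mu$ is a
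Rickard complex, $E^{H_R}$ is homotopy equivalent over $kQ$ to
$e\,kC_G(R)e_R\,e$. So the total homology of $E^{H_R}(Q)$ has dimension
$d=\dim kC_G(Q)e$.

Let $E_t=\End_k(eX_\mu\varepsilon_t)(D_t)$, a corner of $E(D_t)$. For
$N=ee_RXf_R\varepsilon_t$, the natural map
$\End_k(N)(D_t)\to\End_k(N)(\Delta R)(D_t)$ is a unital homomorphism from the
matrix algebra $\End_k(X_{\lambda_t})$ to $E_t$. Therefore
$$E_t\cong\End_k(X_{\lambda_t})\ten S_t,$$
where $S_t$ is isomorphic to the corner of $E_t$ at the image of a primitive
idempotent of $\End_k(X_{\lambda_t})$. Taking the idempotent given by a summand
$W_t$ of $N$, we find $S_t\cong\End_k(W_t)(R)(Q)$. The grading, the
differential and the action of $C_t$ all come from the first tensor factor.
Hence $E_t$ is a complex of projective $kC_t$-modules, and the total homology
of $E_t^{C_t}$ has dimension $d\cdot\dim S_t$.

The trace $\Tr_{D_t}^{Q\times H_R}=\Tr_1^{H_R}$ is constant on $C_t$-orbits and
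maps traces from proper subgroups of $D_t$ to traces from proper subgroups of
$Q$. It thus induces a chain map from the coinvariants $(E_t)_{C_t}$ to
$E^{H_R}(Q)$. The map $\Br_{D_s}$, followed by the projection onto the corner,
induces a chain map $E^{H_R}(Q)\to E_s^{C_s}$. The normaliser of $D_t$ in
$Q\times H_R$ is $Q\times C_t$. So by (\ref{trace}) the composite of the two
maps is $\Tr_1^{C_t}$ for $s=t$, and this is an isomorphism by projectivity.
For $s\neq t$ the composite is zero, since either $D_s$ and $D_t$ are not
conjugate or $\varepsilon_s\varepsilon_t=0$. Thus $\bigoplus_tE_t^{C_t}$ is a
direct summand of the complex $E^{H_R}(Q)$, and $d\sum_t\dim S_t\leq d$.
\end{proof}

\begin{Proposition}\label{endo}
Let $\lambda$ be a link over $(Q,e)$ and $(Q,f)$, with type $W$. Then $W$ is an
endopermutation module of dimension prime to $p$. If $N$ is a finite direct sum
of complexes $uXv$, with $u$, $v$ belonging to $(Q,e)$, $(Q,f)$, then the
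$k\Delta Q$-module underlying $N$ is an endopermutation module.
\end{Proposition}

\begin{proof}
We use induction on $|Q|$. We may assume that $N$ has a summand with $u$ and
$v$ full, so that $W$ is a summand of $N$. By induction, $\End_k(N)$ is a
permutation module over every proper subgroup $R$ of $Q$. Being a summand of
some $uXv$, the module $W$ has a slash at each such $R$. Lemmas
\ref{recognition} and \ref{inequality} now give the statement on $W$. We have
$N\cong W^m\oplus N'$, where the indecomposable summands of $N'$ are relatively
projective for proper subgroups. So $N'\ten N^*$ is a summand of a sum of
modules induced from its restrictions to proper subgroups, and these are
permutation modules. Hence $\End_k(N)$ is a permutation module.
\end{proof}

\begin{Corollary}\label{matching}
If $\Lambda$ is matched in order $p$, then it is matched in all orders.
\end{Corollary}

\begin{proof}
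Let $\lambda_1$, $\lambda_2$ be links over $(Q,e)$ with $|Q|>p$. After
conjugating by an element of $H$, we may assume that they agree on a subgroup
$R$ of order $p$. By Proposition \ref{endo} each $\End_k(W_t)$ has a trivial
summand, so $\End_k(W_t)(R)(Q)\neq0$. By Lemma \ref{inequality} the two links
are $H$-conjugate. For $c$-Brauer pairs apply this to $X^*$.
\end{proof}

\section{Approximation by permutation bimodules}

In this section we fix a link $\lambda$ over $(Q,e)$ and $(Q,f)$, with type
$W$. Set $\Gamma=Q\times H$ and $\Gamma_R=(Q\times H_R)/\Delta R$ for
$R\leq Q$. Let $\CV$ be the set of pairs $(R,v)$ with $R\leq Q$ and $v$ an
idempotent belonging to $(R,f_R)$, where $f_1=c$. For $(R,v)\in\CV$ set
$T_{R,v}=kQ\ten_{kR}vkH$. This is a summand of $\Ind_{\Delta R}^\Gamma(k)$, and
for a $k\Gamma$-module $N$ we have
\begin{equation}\label{homs}
\begin{gathered}
\Hom_{k\Gamma}(T_{R,v},N)\cong(Nv)^{\Delta R},\qquad
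\Hom_H(T_{R,v},N)\cong\Ind_R^Q(Nv),\\
\Ext_{\Gamma}(T_{R,v},N)\cong\hat H^*(\Delta R,Nv).
\end{gathered}
\end{equation}
Summands of finite direct sums of the modules $T_{R,v}$ are called
\emph{standard}. Let $\CT_\lambda$ be the thick subcategory of the stable
category of $k\Gamma$ which they generate. Let $\CT_\lambda^\perp$ consist of
the objects $N$ such that $Nv$ is perfect over $\Delta R$ for all
$(R,v)\in\CV$. By (\ref{homs}) and Tate duality, all morphisms between these
two subcategories are zero. Both are closed under tensoring with $kQ$-modules,
since these are filtered by trivial modules.

If $N$, $N'$ are complexes of $k\Gamma_R$-modules and the terms of $N$ are
projective over $H_R$, then
\begin{equation}\label{adj}
\Ext_{\Gamma_R}(N,N')\cong\hat H^*(Q/R,\Hom_{H_R}(N,N'))
\end{equation}
naturally. This is because $N\ten_k-$ and $\Hom_{H_R}(N,-)$ are adjoint exact
functors which preserve perfect complexes.

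Call a $k\Gamma$-module $N$ \emph{admissible} if $Nv$ is a permutation
$k\Delta R$-module for all $(R,v)\in\CV$. Standard modules are admissible.
Define the $k\Gamma_R$-module
$$\Phi_R(N)=N(\Delta R)f_R.$$
For $(R,v)\in\CV$ we have $(Nv)(\Delta R)=\Phi_R(N)v_R$, which is all of
$\Phi_R(N)$ if $v$ is full. The module $\Phi_R(T_{R',v})$ is
$kQ\ten_{kR'}v_RkH_R$ if $R\leq R'$, and is zero otherwise.

For an idempotent $u$ belonging to $(Q,e)$ set $C_u=W^*\ten uX$, with $Q$
acting diagonally. The terms of $C_u$ are admissible, by Proposition \ref{endo}
applied to the restrictions of $\lambda$. For $R\neq1$ we have
\begin{equation}\label{local}
\Phi_R(C_u)\cong W_R^*\ten u_RX_{\lambda_R},
\end{equation}
where $W_R$ is the slash of $W$ at $R$. To see this, write $W=\epsilon X$ for
an idempotent $\epsilon\in\End_k(X)^{\Delta Q}$ projecting onto a summand of
$u_0Xv_0$, with $u_0$, $v_0$ full. Its Brauer image $\epsilon_R$ lies in
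$\End_k(X_{\lambda_R})$, and both sides of (\ref{local}) are equal to
$u_R\End_k(X_{\lambda_R})\epsilon_R$. From now on we fix an idempotent $u'$
belonging to $(Q,e)$.

\begin{Lemma}\label{approx}
There are a complex $D$ of standard modules, a chain map $\eta:D\to C_{u'}$, an
admissible module $K$ without nonzero standard summands, and an integer $m$,
such that $\cone(\Phi_R(\eta))$ is quasi-isomorphic to the shift
$\Sigma^m\Phi_R(K)$ for every $R\leq Q$, including $R=1$.
\end{Lemma}

\begin{proof}
Let $T$ be the sum of the finitely many indecomposable standard modules. A
projective resolution of $\Hom_{k\Gamma}(T,C_{u'})$ over $\End_{k\Gamma}(T)$
gives a right bounded complex $\tilde D$ of standard modules and a map
$\tilde D\to C_{u'}$ whose cone $L$ has $\Hom_{k\Gamma}(T,L)$ acyclic. By
(\ref{homs}) and Lemma \ref{basic}(iii), $Lv$ is contractible over $\Delta R$
for every $(R,v)\in\CV$.

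Choose $n$ such that $C_{u'}$ is zero in degrees at most $n$, and let
$\tilde K$ be the kernel of $\tilde D^n\to\tilde D^{n+1}$. Then $\tilde Kv$ is
a $k\Delta R$-summand of $\tilde D^nv$, so $\tilde K$ is admissible. The
truncation $L'$ of $L$ beginning with $\tilde K\to\tilde D^n$ still has $L'v$
contractible. In particular every $\Phi_R(L')$ is acyclic. Write
$\tilde K=K'\oplus K$, where $K'$ is standard and $K$ has no nonzero standard
summand. Let $D$ be the complex
$0\to K'\to\tilde D^n\to\tilde D^{n+1}\to\cdots$, with its map $\eta$ to
$C_{u'}$. Then $\cone(\eta)$ is a degreewise split subcomplex of $L'$ whose
quotient is a shift of $K$. The result follows.
\end{proof}

For each $u$ belonging to $(Q,e)$, let $\theta_u$ be the composite
\begin{equation}\label{theta}
\End_k(W^*)\ten ukGu'\longrightarrow\Hom_H(C_{u'},C_u)
\longrightarrow\Hom_H(D,C_u)
\end{equation}
of the structural map and the map induced by $\eta$. Its source and target are
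complexes of permutation $kQ$-modules, by Proposition \ref{endo} and
(\ref{homs}). The next lemma plays the role of \cite[Theorem 4.2]{LinEndo}.

\begin{Lemma}\label{thetaR}
Let $1\neq R\leq Q$. Then $\theta_u(R)$ is the composite of a homotopy
equivalence of complexes of $k[Q/R]$-modules and the map
$$\Hom_{H_R}(\Phi_R(C_{u'}),\Phi_R(C_u))\longrightarrow
\Hom_{H_R}(\Phi_R(D),\Phi_R(C_u))$$
induced by $\Phi_R(\eta)$. If $\Phi_R(K)=0$, then $\theta_u(R)$ is a
quasi-isomorphism.
\end{Lemma}

\begin{proof}
For standard $T$ the natural map
$\Hom_H(T,N)(R)\to\Hom_{H_R}(\Phi_R(T),\Phi_R(N))$ is bijective. Indeed, for
$T=T_{R',v}$ both sides are $\Ind_{R'}^Q(\Phi_R(N)v_R)$ if $R\leq R'$, and both
are zero otherwise. So $\theta_u(R)$ is the composite of the structural map
$$\End_k(W_R^*)\ten u_RkC_G(R)u'_R\longrightarrow
\Hom_{H_R}(\Phi_R(C_{u'}),\Phi_R(C_u))$$
and the map in the statement. The structural map is a homotopy equivalence by
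(\ref{local}), because $X_{\lambda_R}$ is a Rickard complex. If $\Phi_R(K)=0$,
then $\Phi_R(\eta)$ is a quasi-isomorphism between complexes of projective
$kH_R$-modules, and the last assertion follows.
\end{proof}

\begin{Proposition}\label{vanishing}
We have $\Phi_R(K)=0$ for all $1\neq R\leq Q$.
\end{Proposition}

\begin{proof}
Suppose not, and take $R$ maximal with $\Phi_R(K)\neq0$. We first show that
$\Phi_R(K)$ is projective over $\Gamma_R$.

Let $(R',v)\in\CV$ with $R\leq R'$. The permutation $k[R'/R]$-module
$\Phi_R(K)v_R=(Kv)(\Delta R)$ has Brauer quotient $\Phi_{R''}(K)v_{R''}=0$ at
every $R''$ with $R<R''\leq R'$, so it is free. As in (\ref{homs}), this shows
that $\Ext_{\Gamma_R}(\Phi_R(T_{R',v}),\Phi_R(K))=0$. By Tate duality,
$$\Ext_{\Gamma_R}(\Phi_R(K),\Phi_R(D))=0.$$
By Lemma \ref{thetaR}, $\theta_{u'}(R)(R')\cong\theta_{u'}(R')$ is a
quasi-isomorphism for all $R'>R$. By Lemma \ref{basic}(ii), the cone of
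$\theta_{u'}(R)$ is perfect over $Q/R$. Lemma \ref{thetaR} and (\ref{adj}) now
show that $\Phi_R(\eta)$ induces an isomorphism on
$\Ext_{\Gamma_R}(-,\Phi_R(C_{u'}))$. Hence
$$\Ext_{\Gamma_R}(\Phi_R(K),\Phi_R(C_{u'}))=0.$$
Since a shift of $\Phi_R(K)$ is the cone of $\Phi_R(\eta)$, the two displayed
equations give $\Ext_{\Gamma_R}(\Phi_R(K),\Phi_R(K))=0$. So $\Phi_R(K)$ is
projective.

Write the identity of $\Phi_R(K)$ as $\Tr_1^{\Gamma_R}(a_0)$. Let $v$ be full
for $(R,f_R)$, and let $K_1$ be a maximal summand of the permutation
$k\Delta R$-module $Kv$ on which $\Delta R$ acts trivially. Then
$K_1\cong\Phi_R(K)$. Extend $a_0$ by zero on a complement of $K_1$ to an element
$a$ of $\End_{k\Delta R}(K)$. The endomorphism $\Tr_{\Delta R}^\Gamma(a)$
factors through the map $\Ind_{\Delta R}^\Gamma(K_1)\to K$. As $K_1\subseteq Kv$,
that map factors through a sum of copies of $T_{R,v}$. We have
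$N_\Gamma(\Delta R)=Q\times H_R$, so by (\ref{trace}) the endomorphism induces
the identity on $\Phi_R(K)$. It is therefore not nilpotent. By Fitting's lemma
$K$ has a nonzero standard summand, a contradiction.
\end{proof}

\begin{Corollary}\label{splitting}
Let $Z$ be the cone of the structural map $kGb\to\End_H(X)$.

\smallskip\noindent(i) In the stable category of $k\Gamma$, the complex $u'X$
is the direct sum of an object of $\CT_\lambda$ and an object of
$\CT_\lambda^\perp$.

\smallskip\noindent(ii) If $u'_Q\neq0$, then $u'X\notin\CT_\lambda^\perp$.

\smallskip\noindent(iii) Suppose that the terms of $X$ are projective over $H$.
Then $u'X\in\CT_\lambda$ if and only if $uZu'$ is perfect over $\Delta Q$ for
all $u$ belonging to $(Q,e)$.
\end{Corollary}

\begin{proof}
Proposition \ref{vanishing} and Lemma \ref{basic}(i) give
$K\in\CT_\lambda^\perp$. As $D\in\CT_\lambda$, the triangle defined by $\eta$
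splits, and so $C_{u'}\cong D\oplus\Sigma^mK$ in the stable category. Since
$p\nmid\dim W$, the complex $u'X$ is a summand of $W\ten C_{u'}$. This proves
(i). It also shows that $u'X$ lies in $\CT_\lambda$, or in $\CT_\lambda^\perp$,
exactly when $C_{u'}$ does.

By Lemmas \ref{thetaR} and \ref{basic}(ii), every $\theta_u$ has a perfect
cone. If $u'_Q\neq0$, then the source of $\theta_{u'}$ has a trivial summand.
So $\Ext_\Gamma(D,C_{u'})\neq0$ by (\ref{adj}), whence (ii).

For (iii), the first map in (\ref{theta}) has cone $\End_k(W^*)\ten uZu'$,
which is perfect if and only if $uZu'$ is. This happens if and only if the
second map has a perfect cone, that is, by (\ref{adj}), if and only if
$\Ext_\Gamma(K,C_u)=0$. If $K$ is projective, this holds for all $u$. If it
holds for $u=u'$, then $K$ is projective, because $\Sigma^mK$ is a summand of
$C_{u'}$. Finally, $K$ is projective if and only if $C_{u'}\in\CT_\lambda$.
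\end{proof}

\section{Proof of Theorem \ref{modules} and of Theorem \ref{complexes}}

We use cohomological varieties, taken over an algebraic closure of $k$; see
\cite[Chapter 5]{Benson}. The variety of an object of the stable category is
trivial only if the object is zero. Restriction and induction correspond to
taking the inverse image and the image of the variety. By Quillen's
stratification, each nonzero point of the variety of a group has an
\emph{origin}: this is a minimal elementary abelian subgroup from whose variety
the point comes, and it is unique up to conjugacy. Origins are preserved by the
maps induced by injective group homomorphisms.

Suppose that some nontrivial elementary abelian subgroups of a finite $p$-group
$\Pi$ are designated as \emph{linked}, and that this property passes to
conjugates and to nontrivial subgroups. Consider an object of the stable
category of a subgroup of $\Pi$. We call it \emph{diagonal} if all nonzero
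points of its variety have linked origin, and \emph{off-diagonal} if none has.
The latter means that it is perfect over every linked subgroup. Both properties
define thick subcategories and are preserved by restriction and induction. An
object with both properties is zero.

\begin{Theorem}\label{general}
Assume Hypothesis \ref{hyp}. Suppose that $X$ is indecomposable in the stable
category, and that $X$ either is a single bimodule or has terms which are
projective on both sides. The following are equivalent.

\smallskip\noindent(i) The terms of $X$ are projective on both sides, and $X$
induces a stable equivalence.

\smallskip\noindent(ii) $\Lambda$ is matched in order $p$.

\smallskip\noindent(iii) $\Lambda$ is matched in all orders.
\end{Theorem}

\begin{proof}
We apply the previous two sections to $\bar X$, and we denote by $Z$ the cone
of $kGb\to\End_H(\bar X)$. By Corollary \ref{matching}, (ii) and (iii) are
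equivalent.

Assume (i). Let $\lambda$, $\lambda'$ be links of order $p$ over $(Q,e)$, and
let $u$ be full for $(Q,e)$. Since $Z$ is perfect, Corollary
\ref{splitting}(iii) gives $u\bar X\in\CT_{\lambda'}$. If $\lambda$ and
$\lambda'$ are not $H$-conjugate, then by Lemma \ref{fusion} the standard
modules for $\lambda'$ lie in $\CT_\lambda^\perp$. Then
$u\bar X\in\CT_\lambda^\perp$, contrary to Corollary \ref{splitting}(ii). The
same argument for $X^*$ completes the proof of (ii).

Assume (iii). Choose defect groups $P$, $P'$ and source idempotents $i$, $j$
for $b$, $c$. We use the same letters for the images of $i$, $j$ over $k$. They
determine Brauer pairs $(Q,e_Q)$, $(Q',f_{Q'})$ for $Q\leq P$, $Q'\leq P'$, and
fusion systems $\CF$, $\CG$. Call a subgroup of $P\times P'$ linked if it has
the form $\Delta_\psi Q$ with $(Q,e_Q,\psi,f_{\psi(Q)})\in\Lambda$. This
property is invariant under morphisms in $\CF\times\CG$. By Lemma \ref{fusion},
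$ikGi$ is a sum of bimodules $kP\ten_{kR}{}_\psi kP$ with $\psi$ in $\CF$, and
likewise for $jkHj$. So the functor
\begin{equation}\label{functor}
N\longmapsto ikGi\ten_{kP}N\ten_{kP'}jkHj
\end{equation}
preserves diagonal objects and off-diagonal objects.

\smallskip\noindent\emph{Step 1: restriction to elementary abelian subgroups.}
Let $Q\leq P$ be nontrivial elementary abelian, and let $\lambda$ be a link
over $(Q,e_Q)$. By Corollary \ref{splitting}, in the stable category of
$Q\times H$ we have
\begin{equation}\label{decomp}
i\bar X\cong U'\oplus U'',\qquad 0\neq U'\in\CT_\lambda,\quad
U''\in\CT_\lambda^\perp.
\end{equation}
By Lemma \ref{fusion}, the nontrivial point stabilisers of the permutation
$k(Q\times P')$-modules $T_{R,v}j$ are linked. Hence $U'j$ is diagonal. A
linked subgroup $\Delta_\psi R$ of $Q\times P'$ comes from a link over
$(R,e_R)$. By (iii) this link is the conjugate of $\lambda_R$ by some $h\in H$.
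Then $(R,h^{-1}jh)\in\CV$, and so $U''j$ is perfect over $\Delta_\psi R$. Hence
$U''j$ is off-diagonal. Every elementary abelian subgroup of $P\times P'$ lies
in some $Q\times P'$. So over each such subgroup $i\bar Xj$ is the sum of a
diagonal and an off-diagonal object.

\smallskip\noindent\emph{Step 2: $i\bar Xj$ is diagonal.}
Let $M$ be an indecomposable bimodule isomorphic to $X$ in the stable category.
It is a summand of $\CO Gi\ten_{\CO P}L\ten_{\CO P'}j\CO H$ for some
indecomposable summand $L$ of the $\CO(P\times P')$-module $iMj$. By Step 1 and
Proposition \ref{connected} below, $\bar L$ is diagonal or off-diagonal. Since
$i\bar Mj$ is a summand of the image of $\bar L$ under (\ref{functor}), the
same holds for $i\bar Xj$. In (\ref{decomp}), the object $U'$ is a summand of
$U'j\ten_{kP'}jkH$, so $U'j\neq0$. Thus $i\bar Xj$ is not off-diagonal, and so
it is diagonal.

It follows that $U''j$ is both diagonal and off-diagonal, hence zero. As $U''$
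is a summand of $U''j\ten_{kP'}jkH$, we obtain
\begin{equation}\label{inT}
i\bar X\in\CT_\lambda\quad\text{for every link $\lambda$ over a pair
$(Q,e_Q)$.}
\end{equation}
Moreover, $P\times1$ and $1\times P'$ contain no linked subgroup, so
$i\bar Xj$ is perfect over both. If $X$ is a single bimodule, this shows that
it is projective on both sides, because it is a summand of
$\CO Gi\ten_{\CO P}iXj\ten_{\CO P'}j\CO H$.

\smallskip\noindent\emph{Step 3: $Z$ is perfect.}
It suffices to show that $iZi$ is perfect over $P\times P$. Suppose not, and
let $E$ be a minimal subgroup over which it is not perfect. Then $E$ is
elementary abelian, and $E\leq Q_1\times Q_2$ for some nontrivial elementary
abelian subgroups $Q_1$, $Q_2$ of $P$. Choose links $\lambda_t$ over
$(Q_t,e_{Q_t})$ for $t=1,2$.

For standard modules $T_t=T_{R_t,v_t}$ of these two links, $\Hom_H(T_2,T_1)$ is
induced from the permutation $k(R_1\times R_2)$-module $v_1kHv_2$. Let
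$\Delta_\psi R\neq1$ be a point stabiliser. By Lemma \ref{fusion}, after
conjugation by an element of $H$ the links $(\lambda_1)_R$ and
$(\lambda_2)_{\psi(R)}$ lie over the same $c$-Brauer pair, and their maps to
$H$ differ by $\psi$. By (iii) they are then $G$-conjugate, which means that
$\psi$ is a morphism in $\CF$. The point stabilisers of $ikGi$ are also of the
form $\Delta_\psi R$ with $\psi$ in $\CF$.

The functor $\Hom_H(-,-)$ is exact on bimodules which are projective on both
sides, and it takes projective values when one argument is projective. So by
(\ref{inT}), the restriction of $iZi$ to $E$ lies in the thick subcategory
generated by the modules $k[E/E']$, where $E'\leq E$ has the form
$\Delta_\psi R$ with $\psi$ in $\CF$. By Lemma \ref{basic}(iv), $E$ itself has
this form, say $E=\Delta_\psi Q$.

Let $g\in G$ induce $\psi$ and conjugate $e_Q$ to $e_{\psi(Q)}$. The idempotent
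$u'=g^{-1}ig$ belongs to $(Q,e_Q)$. Apply (\ref{inT}) to $\psi(Q)$ and
conjugate by $g^{-1}$. This gives $u'\bar X\in\CT_\lambda$ for a link $\lambda$
over $(Q,e_Q)$. By Corollary \ref{splitting}(iii), $iZu'$ is perfect over
$\Delta Q$. But right multiplication by $g$ identifies $iZi$, as a complex for
$E$, with $iZu'$, as a complex for $\Delta Q$. This contradicts the choice of
$E$.

Thus $Z$ is perfect, and hence so is the corresponding cone over $\CO$. The
same argument for $X^*$ deals with the second structural map. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{modules} and of Theorem \ref{complexes}]
Let $\Lambda$ consist of the conjugates of the links
$(Q,e_Q,\mathrm{id},f_Q)$, with $Q\leq P$ nontrivial elementary abelian. Every
Brauer pair of $b$ or $c$ is conjugate to a subpair of the chosen maximal pair.
So $\Lambda$ is a system of links, and Hypothesis \ref{hyp} holds. Up to
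$H$-conjugacy, the members of $\Lambda$ over $(Q,e_Q)$ are the links
$(Q,e_Q,\psi,f_{\psi(Q)})$ with $\psi\in\Hom_\CF(Q,P)$. Such a link is
$H$-conjugate to $(Q,e_Q,\mathrm{id},f_Q)$ exactly when $\psi$ lies in $\CG$.
By symmetry, $\Lambda$ is matched in order $n$ if and only if
$\Hom_\CF(Q,P)=\Hom_\CG(Q,P)$ for all elementary abelian $Q\leq P$ of order
$n$.

The bimodule $M$ in Theorem \ref{modules} is not projective, as $M_Q\neq0$. It
is therefore indecomposable in the stable category. Theorem \ref{general} now
gives Theorem \ref{modules}, and also Theorem \ref{complexes} for
indecomposable $X$.

Indecomposability was used only in Step 2, to show that $i\bar Xj$ is diagonal.
Under the alternative assumption in Theorem \ref{complexes} this holds
directly. Indeed, all nontrivial elementary abelian subgroups of $\Delta P$ are
linked, so $\Ind_{\Delta P}^{P\times P}(\bar V)$ is diagonal, and the functor
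(\ref{functor}) preserves this property.
\end{proof}

\begin{Remark}\label{examples}
(a) Let $\CO=k$ be algebraically closed and let $P=\langle g\rangle$ have order
$p^2$. The automorphism $\sigma$ of $kP$ given by
$\sigma(g)=g+\sum_{x\in P}x$ fixes the subgroup of order $p$. So
$M={}_\sigma kP$ satisfies the hypothesis of Theorem \ref{modules}. If $M$ had
a twisted diagonal vertex, then by Green's indecomposability theorem and a
dimension count it would be induced from a trivial module, and $\sigma$ would
be a group automorphism. Hence, by \cite[7.4]{Puig}, the sources of $M$ are not
endopermutation modules.

(b) The local hypothesis does not imply the condition on fusion. For an
example, take a Frobenius group $G$ with kernel $H=P$, and $M=\CO G$.

(c) The local hypothesis is not necessary for a stable equivalence, as the
twist of $kP$ by a generic automorphism shows for $P$ noncyclic elementary
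abelian. We make no claim about such equivalences, nor about constructing $M$
from given local data.
\end{Remark}

\section{Appendix}

We supply the form of Carlson's theorem that was used in Step 2, and then the
examples announced in the introduction.

\begin{Proposition}\label{connected}
Let $\Pi$ be a finite $p$-group with a set of linked subgroups as in Section 5,
and let $L$ be an indecomposable $\CO\Pi$-module. Suppose that over every
elementary abelian subgroup $\bar L$ is the sum of a diagonal and an
off-diagonal object. Then $\bar L$ is diagonal or off-diagonal.
\end{Proposition}

\begin{proof}
Let $V'$ consist of $0$ and the points of the variety of $\bar L$ with linked
origin, and let $V''$ consist of $0$ and the remaining points. Apart from $0$,
these sets are the unions, over the elementary abelian subgroups, of the images
of the varieties of the diagonal and of the off-diagonal summands. So both are
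closed, and they meet only in $0$.

Over an algebraic closure $\bar k$, Carlson's theorem \cite{Carlson1} splits
the module into two summands with varieties contained in $V'$ and $V''$. There
are no nonzero stable maps between these. So the projection onto the first
summand is a central idempotent of the stable endomorphism algebra. It is
determined by $V'$ and $V''$, and is thus fixed by $\mathrm{Aut}(\bar k/k)$. As
it is also equal to its own $p$-th power, it is defined over $k$. Hence
$\bar L=L_1\oplus L_2$ with $L_1$ diagonal and $L_2$ off-diagonal. The module
$L_1^*\ten L_2$ is projective, so the $\mathrm{Ext}^1$-groups between $L_1$ and
$L_2$ vanish in both directions.

This decomposition lifts to $\CO$. Let $\pi$ generate the maximal ideal, and
write the action on $L$ in block matrix form. Suppose that the two off-diagonal
blocks are divisible by $\pi^n$. Dividing them by $\pi^n$ and reducing gives
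$1$-cocycles with values in $\Hom_k(L_2,L_1)$ and $\Hom_k(L_1,L_2)$, and these
are coboundaries. So a change of basis congruent to the identity modulo $\pi^n$
makes the two blocks divisible by $\pi^{n+1}$. The process converges because
$\CO$ is complete. As $L$ is indecomposable, $L_1$ or $L_2$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $g_1,\dots,g_r$ be a basis of $E$. Choose $\alpha_1,\dots,\alpha_r\in k$
linearly independent over $\mathbb F_p$, and set $x=\sum_t\alpha_t(g_t-1)$. Let
$W$ be the radical of the truncated polynomial algebra $kP/(x)$. It has a
simple socle, and its dimension $|P|/p-1$ is prime to $p$ and greater than $1$.
Set $M=\Ind_{\Delta P}^{P\times P}(W)\cong W\ten kP$. As a module for
$\Delta P\times(1\times P)$ this is an outer tensor product with simple socle.
So $M$ is indecomposable, with vertex $\Delta P$.

Let $Q\neq E$ be a nontrivial subgroup, and let $A$ be the image of $kQ$ in
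$kP/(x)$. If $E\not\leq Q$, then modulo the square of the radical of $kP$ the
element $x$ is not in the span of the elements $y-1$ with $y\in Q$. In this
case $A\cong kQ$. If $E<Q$, then $A=kQ/(x)\cong\Ind_E^Q(kE/(x))$. In both cases
$A\neq k$ is a local self-injective algebra, $kP/(x)$ is free over $A$, and $A$
is induced as a $kQ$-module from a proper subgroup.

Over $A$, the module $W$ is thus the sum of $\Omega_A(k)$ and a free module. So
every $kQ$-endomorphism of $W$ is the sum of a scalar and a map factoring
through a free $A$-module. As $p\nmid\dim W$, this gives $\End_k(W)(Q)\cong k$.
Hence $\End_k(M)(\Delta Q)\cong\End_k(kP)$, and $M_Q\cong kP$.

Since $xW=0$, every homomorphism $W\to kP$ has its image in $x^{p-1}kP$, and
every homomorphism $kP\to W$ annihilates this ideal. So the stable endomorphism
algebra of $W$ is $\End_{kP}(W)$. This has dimension at least $2$, because $W$
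maps onto its own socle and is not simple. But $W\cong M\ten_{kP}k$, and the
stable endomorphism algebra of $k$ is $k$. Thus $M$ does not induce a stable
equivalence.
\end{proof}

\end{document}
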